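\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}

\title{A topological Tverberg theorem for unions: The optimal exponent and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_r(d,s)$ be the least $N$ such that, for every continuous map from a simplex with $N$ vertices to $\R^d$, the vertices have an $r$-coloring with the following property: however each color class is split into $s$ faces, some point lies in the image of one of these faces of every color. For affine maps this is the Tverberg problem for unions of convex sets, which goes back to Kalai. We prove that $t_r(d,s)=s^{\min\{r,d\}+o(1)}$ for all fixed $d$ and $r$, with no prime power assumption. In the affine case this closes, up to logarithms, the gap between $s^d$ and $s^{d+1}$ left by Ge, Shu and Xu for $r>d$.

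We also find the exact order in a large range. If $d>r$, then $t_r(d,s)=\Theta_{d,r}(s^r\log s)$, except when $(d,r)=(3,2)$, where the order is strictly smaller. In the plane, $t_2(2,s)=\Theta(s^2)$. The bound $O(s^r\log s)$ follows from a general principle that turns any Tverberg-type theorem into a theorem for unions. It also gives the Alon--Smorodinsky theorem in every convexity space of finite Radon number, with no separation axiom.
\end{abstract}

\section{Introduction}

The theorems of Radon and Tverberg can be read as statements about affine maps: if a simplex with $(r-1)(d+1)+1$ vertices is mapped affinely to $\R^d$, then some $r$ disjoint faces have images with a common point. The same number of vertices suffices for every continuous map when $r$ is a prime power \cite{BB,BSS,Oz}, but not for all $r$ \cite{Frick}. A different generalization, proposed by Kalai in the 1970s, keeps the map affine and allows each part to be covered by several convex sets \cite[Problem 6.6]{BK}. In this paper we make both generalizations at once.

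For a finite set $P$, let $\Delta^P$ be the simplex with vertex set $P$. Given a continuous map $\varphi:\Delta^P\to\R^d$ and $A\subseteq P$, write $\varphi(A)$ for the image of the face $\Delta^A$. Let $r\ge2$ and $s\ge1$. A coloring $\chi:P\to[r]$ is \emph{good} if
\[
\bigcap_{i=1}^r\ \bigcup_{a=1}^s\varphi(A_{i,a})\ne\emptyset
\]
for all partitions $\chi^{-1}(i)=A_{i,1}\sqcup\dots\sqcup A_{i,s}$, where empty sets are allowed. Otherwise it is \emph{bad}. Let $t_r(d,s)$ be the least $N$ such that every continuous map with $|P|\ge N$ has a good coloring. Let $f_r(d,s)$ be the corresponding number for point sets $P\subseteq\R^d$, with $\varphi(A)$ the convex hull of $A$. This is the function usually written $f_r(d,s,\dots,s)$, and $f_r(d,s)\le t_r(d,s)$.

B\'ar\'any and Kalai \cite{BK} used Ramsey's theorem to show that $f_2(d,s)$ is finite. Alon and Smorodinsky \cite{AS} proved $f_r(d,s)=O_{d,r}(s^r\log s)$, and Chen, Ge, Shu, Wang and Xu \cite{CGSWX} proved $f_r(d,s)>s^r$ for $d\ge2r-2$. The closest work to ours is that of Ge, Shu and Xu \cite{GSX}. They showed that $f_2(2,s)=\Theta(s^2)$ and that $f_r(d,s)=\Theta_{d,r}(s^r\log s)$ for $d\ge r+2$. For $r>d$ they obtained the bounds $s^d$ and $O_{d,r}(s^{d+1}\log s)$, which leave the exponent undetermined.

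All the polynomial upper bounds above begin by separating convex sets with hyperplanes. For continuous maps we know of no earlier polynomial bound. Our main result determines the exponent for every $d$ and $r$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $r\ge2$ and $d,s\ge1$, with $q=\min\{r,d\}$,
\[
s^q<f_r(d,s)\le t_r(d,s)\le Cd^2r^4\binom rq s^q\log^2(2rs).
\]
When $|P|$ is at least this upper bound, a uniformly random coloring is good with probability at least $1-e^{-|P|/(20r)}$.
\end{theorem}

The lower bound is from \cite{GSX}. For fixed $d$, the upper bound is polynomial in both $r$ and $s$. When the dimension exceeds the number of parts, we can also settle the logarithmic factor.

\begin{theorem}\label{thm:sharp}
For all fixed $d$ and $r$, we have $t_r(d,s)=O_{d,r}(s^r\log(s+1))$. If $d>r$ and $(d,r)\ne(3,2)$, then
\[
t_r(d,s)=\Theta_{d,r}(s^r\log(s+1)).
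\]
\end{theorem}

For $d\ge r+2$ the lower bound is the affine one from \cite{GSX}. For $d=r+1$ we give a new construction, which is not affine. The upper bound uses nothing about $\varphi$ beyond the existence of some Tverberg theorem for it. To state this, let $\T$ be a family of $r$-tuples $(\sigma_1,\dots,\sigma_r)$ of pairwise disjoint nonempty subsets of $P$. Call $\T$ a \emph{Tverberg system of order $k$} if every $k$-element subset of $P$ contains $\sigma_1\cup\dots\cup\sigma_r$ for some member of $\T$.

\begin{theorem}\label{thm:general}
For every $k$ there is a constant $C_k$ with the following property. Let $2\le r\le k$, and let $\T$ be a Tverberg system of order $k$ on a finite set $P$ with $|P|\ge C_ks^r\log(s+1)$. Then there is a coloring $\chi:P\to[r]$ such that, for all partitions $\chi^{-1}(i)=A_{i,1}\sqcup\dots\sqcup A_{i,s}$, there are $(\sigma_1,\dots,\sigma_r)\in\T$ and $a_1,\dots,a_r\in[s]$ with $\sigma_i\subseteq A_{i,a_i}$ for every $i$.
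\end{theorem}

Alon and Smorodinsky \cite{AS} extended their theorem to separable convexity spaces of finite Radon number. Keller and Smorodinsky \cite{KS} proved colored versions, again under a separation axiom. By a theorem of Jamison \cite{Jam}, every convexity space of finite Radon number has finite Tverberg numbers. Hence Theorem~\ref{thm:general}, applied to the tuples whose convex hulls meet, gives the bound $O(s^r\log(s+1))$ in every such space. The constant depends only on $r$ and the Radon number.

Our last result treats the two low-dimensional Radon cases.

\begin{theorem}\label{thm:radon}
As $s\to\infty$, we have $t_2(2,s)=\Theta(s^2)$ and $t_2(3,s)=O(s^2(\log\log s)^2)$.
\end{theorem}

The first assertion extends the planar theorem of \cite{GSX} to continuous maps, with a short proof. The second shows that the exception in Theorem~\ref{thm:sharp} is necessary. The table compares the orders of magnitude. Each upper bound in its last column also applies to $f_r(d,s)$.

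\begin{center}
\small
\textbf{Bounds for fixed $d,r$ as $s\to\infty$}\par\smallskip
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}lll@{}}
\toprule
Range & Affine maps \cite{AS,CGSWX,GSX} & Continuous maps (this paper)\\
\midrule
$2\le d<r$ & from $s^d$ to $s^{d+1}\log s$ & from $s^d$ to $s^d\log^2s$\\
$d=r=2$ & $s^2$ & $s^2$\\
$d=r\ge3$ & from $s^r$ to $s^r\log s$ & from $s^r$ to $s^r\log s$\\
$d=3$, $r=2$ & from $s^2$ to $s^2\log s$ & from $s^2$ to $s^2(\log\log s)^2$\\
$d=r+1\ge4$ & from $s^r$ to $s^r\log s$ & $s^r\log s$\\
$d\ge r+2$ & $s^r\log s$ & $s^r\log s$\\
\bottomrule
\end{tabular}
\end{center}

We do not determine the logarithmic factors in the three remaining rows of the last column. Nor do we decide whether affine maps need the logarithm when $d=r+1$.

Let us explain why hyperplane separation has no direct substitute. Let $K_1$ and $K_2$ be the clique complex and the independence complex of a graph on $P$, and let $g$ be an affine function that is injective on $P$. Under the planar map $x\mapsto(g(x),\operatorname{dist}(x,K_1)-\operatorname{dist}(x,K_2))$, a clique and a disjoint independent set have disjoint images. G\"o\"os \cite{Goos} showed that, in general, no family of polynomially many bipartitions of $P$ separates all such pairs. So the polynomial count of halfspaces used in \cite{AS,GSX} fails for continuous maps, even in the plane.

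\section{Auxiliary results}

All logarithms are natural unless a base is shown. We use the estimate $\sum_{i\le y}\binom Ni\le(eN/y)^y$ for real $0<y\le N$.

\subsection{Results from the literature}

\begin{lemma}[\cite{GSX}]\label{lem:affine}
If $d\ge2$, then $f_r(d,s)>s^{\min\{r,d\}}$. If $d\ge r+2$, then $f_r(d,s)\ge cs^r\log(s+1)$ for an absolute constant $c>0$.
\end{lemma}

The first bound also holds for $d=1$, since $s$ distinct points can be covered by singletons.

\begin{lemma}[\cite{Sauer,Shelah}]\label{lem:sauer}
A family of more than $\sum_{i\le v}\binom Ni$ subsets of an $N$-element set shatters a set of more than $v$ elements.
\end{lemma}

\begin{lemma}[\cite{Tutte,Mader,CG,RST}]\label{lem:graphs}
Let $G$ be a graph with $v$ vertices and more than $4v$ edges. Let $\varphi:G\to\R^d$, $d\in\{2,3\}$, be a continuous map under which vertex-disjoint edges have disjoint images. Then $d=3$, and $G$ has two vertex-disjoint cycles whose images have nonzero linking number.
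\end{lemma}

To derive this form, approximate $\varphi$ by a generic piecewise linear map. The case $d=2$ is excluded by the Hanani--Tutte theorem and Euler's formula. For $d=3$, Mader's theorem gives a $K_6$ minor. By the Conway--Gordon--Sachs theorem, every embedding of a graph with such a minor has two cycles with odd linking number.

\subsection{Labelings and their deficit}

Fix a family $\T$ of $r$-tuples of pairwise disjoint nonempty subsets of $P$. For a map $\varphi$ we always take the family $\T_\varphi$ of all such tuples with $\bigcap_i\varphi(\sigma_i)\ne\emptyset$. A tuple $(A_1,\dots,A_r)$ of pairwise disjoint sets is \emph{free} if no member of $\T$ has $\sigma_i\subseteq A_i$ for all $i$.

A \emph{labeling} is a map $\lambda:P\to[r]\times[s]$. If $\lambda(p)=(i,a)$, then $p$ has \emph{color} $i$ and \emph{label} $a$. The sets $A_{i,a}=\lambda^{-1}(i,a)$ are the \emph{classes} of $\lambda$. The labeling is \emph{free} if all $s^r$ tuples $(A_{1,a_1},\dots,A_{r,a_r})$ are free. A coloring is \emph{bad} if it underlies a free labeling. For $\T_\varphi$ this agrees with the earlier definition. If all colorings are bad, this remains so after passing to a subset of $P$ or increasing $s$.

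A \emph{family of labelings} will mean a nonempty set $F$ of labelings with pairwise distinct colorings. Its \emph{deficit} is $u(F)=\log(r^{|P|}/|F|)$. If each member of $F$ is assigned one of $M$ possible records, then some subfamily with a common record has deficit at most $u(F)+\log M$. On the other hand, if every point of $X\subseteq P$ has a color that no member of $F$ gives it, then
\begin{equation}\label{eq:deficit}
u(F)\ge|X|\log\frac r{r-1}\ge\frac{|X|}r.
\end{equation}

\section{The optimal exponent}

\subsection{Overview of the proof}

In the definition of a good coloring, the labels may depend on the whole coloring. We first solve the problem in which every point has a prescribed label for each color. This is done by a fixed point argument whose local indices lie in a vector space of dimension $O_{d,r}(s^q)$. We then show that, if many colorings are bad, the labels can be prescribed on a large subset of $P$.

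\subsection{Prescribed labels}

The fixed point part of the next proof is in the spirit of Karasev's topological central point theorem \cite{Kar}. See also the Helly-type theorems for continuous maps of Holmsen and Hubard \cite{HH}. For $r>d$, that part alone would give the exponent $d+1$. The rank argument lowers it to $d$.

\begin{theorem}\label{thm:fixed}
Let $\varphi:\Delta^P\to\R^d$ be continuous, let $\lambda_1,\dots,\lambda_r:P\to[s]$, and put $q=\min\{r,d\}$. If $|P|>2r(d+1)^2\binom rqs^q$, then there is $(\sigma_1,\dots,\sigma_r)\in\T_\varphi$ such that $\lambda_i$ is constant on $\sigma_i$ for every $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $m=r(d+1)^2$ and $N=\binom rqs^q$. We assume that there is no such tuple and prove $|P|\le2mN$. An \emph{$i$-face} is a nonempty set of at most $d+1$ points on which $\lambda_i$ is constant.

Given $x\in\R^d$, try to choose greedily a $1$-face, a $2$-face, and so on, pairwise disjoint and with $x$ in all their images. The process must get stuck at some color $i$. So there is a set $T$ with $|T|\le r(d+1)$ such that $x$ is in the image of no $i$-face disjoint from $T$. There are finitely many such images and they are compact. Hence the same pair $(i,T)$ works on a neighborhood of $x$.

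Let $B$ be a $d$-simplex containing $\varphi(P)$ in its interior. By the Lebesgue number lemma, $B$ has a triangulation in which every vertex $v$ has a color $i_v$ and a set $T_v$, with $|T_v|\le r(d+1)$, such that
\begin{equation}\label{eq:star}
\varphi(\sigma)\cap\rho=\emptyset\quad\text{for every simplex $\rho\ni v$ and every $i_v$-face $\sigma\subseteq P\setminus T_v$.}
\end{equation}
For a simplex $\rho$ of the triangulation, let $I_\rho$ be the set of colors $i_v$ of its vertices, and let $T_\rho$ be the union of their sets $T_v$. Then $|T_\rho|\le m$. Also $|I_\rho|\le q$ unless $\dim\rho=d$.

For $I\subseteq[r]$, call two points \emph{$I$-equivalent} if they agree under $\lambda_i$ for all $i\in I$. While the current point set has a nonempty $I$-equivalence class with $|I|=q$ and at most $m$ points, delete that class. There are at most $N$ such steps. Thus the remaining set $P'$ has $|P'|\ge|P|-mN$. Whenever $|I|\le q$, every $I$-equivalence class of $P'$ has more than $m$ points.

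For $p\in P'$ and a simplex $\rho$, define a point $g_p(\rho)\in P'$ as follows. If $|I_\rho|\le q$, choose a point outside $T_\rho$ in the $I_\rho$-equivalence class of $p$, in a way that depends only on $\rho$ and that class. Otherwise put $g_p(\rho)=p$. Send the barycenter of $\rho$ to $g_p(\rho)$, and extend affinely over the barycentric subdivision. This gives a map $g_p:B\to\Delta^P$. Put $h_p=\varphi\circ g_p$.

\begin{claim}\label{claim:miss}
Every $d$-simplex $\rho$ satisfies $h_p(\partial\rho)\cap\rho=\emptyset$. If $p\notin T_\rho$, then $h_p(\rho)\cap\rho=\emptyset$.
\end{claim}

\begin{poc}
Consider a simplex of the subdivision, given by a chain $\rho_0\subset\dots\subset\rho_j$ of faces of $\rho$. In both cases of the claim, $g_p(\rho_l)\notin T_{\rho_l}$ for every $l$. Take a vertex $v$ of $\rho_0$. All the points $g_p(\rho_l)$ avoid $T_v$ and agree with $p$ under $\lambda_{i_v}$. They form an $i_v$-face, so \eqref{eq:star} applies.
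\end{poc}

For a $d$-simplex $\rho$, let $w_\rho(p)\in\F_2$ be the degree modulo $2$ of the map $\partial\rho\to\R^d\setminus\{0\}$ given by $x\mapsto h_p(x)-x$. On $\partial B$ this map is homotopic to $x\mapsto c-x$, where $c$ is an interior point of $B$. Additivity of the degree and Claim~\ref{claim:miss} give
\begin{equation}\label{eq:index}
\sum_\rho w_\rho(p)=1\quad\text{for all $p\in P'$},\qquad w_\rho(p)=0\quad\text{for $p\notin T_\rho$}.
\end{equation}

\begin{claim}\label{claim:rank}
The vectors $w_\rho\in\F_2^{P'}$ span a space of dimension at most $N$.
\end{claim}

\begin{poc}
Let $W$ be the span of the indicator vectors of all $I$-equivalence classes of $P'$ with $|I|=q$. Then $\dim W\le N$. We show that $w_\rho\in W$.

Let $c$ be the barycenter of $\rho$. Since $h_p(\partial\rho)$ misses $\rho$, the linear homotopy from $h_p(x)-x$ to $h_p(x)-c$ avoids zero. So $w_\rho(p)$ is the class of the cycle $h_p|_{\partial\rho}$ in $\widetilde H_{d-1}(\R^d\setminus\{c\};\F_2)=\F_2$. Taking this class is a linear functional on reduced singular cycles. Fix an extension of it to all singular $(d-1)$-chains of $\R^d\setminus\{c\}$.

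The cycle is a sum of one chain for each facet $\rho'$ of $\rho$. The chain $h_p|_{\rho'}$ depends only on the $I_{\rho'}$-equivalence class of $p$. Since $|I_{\rho'}|\le q$, the value of the functional on this chain is, as a function of $p$, an element of $W$. Summing over the facets proves the claim.
\end{poc}

Choose at most $N$ of the vectors $w_\rho$ that span all of them. By \eqref{eq:index}, the all-ones vector is in their span, so their supports cover $P'$. Each support has at most $m$ points. Hence $|P'|\le mN$ and $|P|\le2mN$.
\end{proof}

\subsection{Fixing the labels}

Let $F$ be a family of labelings $P\to[r]\times[D]$. A \emph{cube} of $F$ consists of a set $S\subseteq P$ and maps $\lambda_1,\dots,\lambda_r:S\to[D]$ such that, for every $\chi:S\to[r]$, some member of $F$ agrees on $S$ with $p\mapsto(\chi(p),\lambda_{\chi(p)}(p))$. The next lemma is an $r$-color variant of the argument used for scale-sensitive dimensions by Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}.

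\begin{lemma}\label{lem:cube}
There is an absolute constant $C$ such that the following holds. Let $|P|=n$ and $u(F)\le n/(20r)$. If no cube of $F$ has more than $g$ points, where $g\ge1$, then $n\le Cr^3g\log^2(2rD)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Put $\Lambda=\log(2rD)$, and let $\theta(F)$ be the number of cubes of $F$, including the empty one. We show by induction on $h\ge0$ that every family with $u(F)\le n/(10r)-h\Lambda$ satisfies $\theta(F)\ge(r/(r-1))^h$. The case $h=0$ is trivial.

Let $h\ge1$, and consider the coloring of a uniformly random member of $F$. By subadditivity of entropy, there is a point $p$ whose color distribution $(\pi_1,\dots,\pi_r)$ has entropy at least $\log r-1/(10r)$. Equivalently,
\[
\sum_{i=1}^r\Bigl(\pi_i\log(r\pi_i)-\pi_i+\frac1r\Bigr)\le\frac1{10r}.
\]
Every summand is nonnegative, and a summand with $\pi_i<1/(2r)$ exceeds $(1-\log2)/(2r)>1/(10r)$. Thus all $\pi_i\ge1/(2r)$. For each $i$, choose a label $a_i$ such that $F_i=\{\lambda\in F:\lambda(p)=(i,a_i)\}$ has at least $|F|/(2rD)$ members. Then $u(F_i)\le u(F)+\Lambda$.

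Every cube of $F_i$ avoids $p$ and is a cube of $F$. A cube common to all $F_i$ gives a second cube of $F$, obtained by adding $p$ with labels $a_1,\dots,a_r$. Since $r/(r-1)\le2$, it follows that $\theta(F)\ge\frac1{r-1}\sum_i\theta(F_i)$. This completes the induction.

We may assume $g\le n$. With $h=\lfloor n/(20r\Lambda)\rfloor$, we get
\[
e^{h/r}\le\theta(F)\le(enD^r/g)^g.
\]
So $x=n/g$ satisfies $x\le60r^3\Lambda^2+20r^2\Lambda\log x$, which implies $x=O(r^3\Lambda^2)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Lemma~\ref{lem:affine} and the remark after it. Let $|P|=n$, and suppose that at least $r^ne^{-n/(20r)}$ colorings are bad. Choose a free labeling for each of them. The resulting family $F$ has $u(F)\le n/(20r)$.

Put $g=2r(d+1)^2\binom rqs^q$. If a cube of $F$ had more than $g$ points, Theorem~\ref{thm:fixed} would give a member of $\T_\varphi$ inside it, with $\lambda_i$ constant on $\sigma_i$. By the definition of a cube, some member of $F$ would place every $\sigma_i$ in a single class of color $i$. This contradicts freeness. Lemma~\ref{lem:cube} with $D=s$ now gives $n=O(r^3g\log^2(2rs))$, which proves both assertions.
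\end{proof}

\section{The general upper bound}\label{sec:general}

Throughout this section, $\T$ is a Tverberg system of order $k$, and implied constants depend only on $k$ unless stated otherwise. We assume that all colorings are bad, and pass repeatedly to subfamilies of labelings with a common record. We first confine the labels of all colors but one to short lists. Next we locate the classes of the last color, by recording boundedly many points from each of $O(s^r)$ sets. Finally we exclude a color at so many points that \eqref{eq:deficit} fails.

\subsection{A weak form of separation}

\begin{lemma}\label{lem:rich}
Let $|Y|=m$, $j\ge1$, and $H\subseteq Y^j$ with $|H|\ge\eta m^j>0$. There are at most $jm^{j-1}$ pairs $(l,Z)$, with $l\in[j]$, $Z\subseteq Y$ and $|Z|\ge2^{-j}\eta m$, such that the following holds. Whenever $B_1\times\dots\times B_j$ is disjoint from $H$, one of these pairs satisfies $B_l\cap Z=\emptyset$.
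\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Call an $l$-tuple \emph{rich} if it is an initial segment of at least $2^{-l}\eta m^{j-l}$ members of $H$. The empty tuple is rich, and a rich $j$-tuple belongs to $H$. For each rich $(l-1)$-tuple with $l\le j$, take the pair $(l,Z)$, where $Z$ is the set of points that extend it to a rich $l$-tuple. The other extensions account for at most $2^{-l}\eta m^{j-l+1}$ members of $H$, so $|Z|\ge2^{-l}\eta m$.

Given $B_1,\dots,B_j$, choose a longest rich tuple whose entries lie in $B_1,B_2,\dots$ in this order. Its length $l-1$ is less than $j$, and its set $Z$ misses $B_l$.
\end{proof}

Put $\delta=(4k)^{-k}$. A \emph{cut} of $Y\subseteq P$ is a pair $(i,Z)$ with $i\in[r]$, $Z\subseteq Y$ and $|Z|\ge\delta|Y|$. It \emph{fits} a tuple $(A_1,\dots,A_r)$ if $A_i\cap Z=\emptyset$. A set $\sigma\subseteq P$ \emph{controls} $Y$ if there are at most $|Y|^k$ cuts of $Y$, all with $i<r$, such that every free tuple with $\sigma\subseteq A_r$ is fitted by one of them.

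\begin{lemma}\label{lem:cuts}
Let $Y\subseteq P$ with $|Y|=m\ge k$. There are at most $m^k$ cuts of $Y$ such that every free tuple is fitted by one of them. Moreover, $Y$ is controlled by some $\sigma\subseteq Y$ with $1\le|\sigma|\le k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
Each $k$-subset of $Y$ has a partition into $r$ nonempty parts that is not free. There are at most $2^k$ possible vectors of part sizes. Keep the $k$-subsets with the most frequent vector, and write each as a sequence, part after part. This gives $H\subseteq Y^k$ with $|H|\ge2^{-k}\binom mk\ge(2k)^{-k}m^k$.

For a free tuple, put $B_l=A_i$ when position $l$ belongs to part $i$. The product of the sets $B_l$ misses $H$, so Lemma~\ref{lem:rich} gives the first assertion. For the second, fix the entries of part $r$ so that the remaining entries still range over a set of density at least $(2k)^{-k}$. Let $\sigma$ be the set of fixed entries, and apply Lemma~\ref{lem:rich} to the remaining positions.
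\end{proof}

Iterating gives a quasipolynomial substitute for halfspaces. Statements of this kind are known from communication complexity \cite{Yan} and from the theory of partial concept classes \cite{AHHM,GMRT}. See also \cite{Tol} for related work on topological Tverberg theorems with tolerance.

\begin{lemma}\label{lem:sep}
For every $Y\subseteq P$ there is a set $\Psi(Y)$ of maps $Y\to[r]$, with $\log|\Psi(Y)|=O(\log^2(|Y|+3))$, such that the following holds. For every free tuple $(A_1,\dots,A_r)$, some $\psi\in\Psi(Y)$ satisfies $p\notin A_{\psi(p)}$ for all $p\in Y$.
\end{lemma}

We call such a map $\psi$ a \emph{separator} of the tuple on $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
While at least $k$ points remain, take a fitting cut $(i,Z)$ of the remaining set from Lemma~\ref{lem:cuts}, put $\psi=i$ on $Z$, and remove $Z$. There are $O(\log(|Y|+3))$ rounds, each with at most $|Y|^k$ choices. Each leftover point lies in at most one $A_i$, so $\psi$ can be completed. This last step has at most $r^k$ choices.
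\end{proof}

\subsection{Short lists for all colors but one}

A labeling \emph{respects} a list $L_i(p)\subseteq[s]$ if $\lambda(p)=(i,a)$ implies $a\in L_i(p)$.

\begin{lemma}\label{lem:lists}
Let $n=|P|\ge s^r$ be sufficiently large in terms of $k$, and suppose that all colorings are bad. After a renaming of the colors, there are a family $F$ of free labelings with $u(F)=O(n/\log n)$, a set $Q\subseteq P$ with $|Q|\ge n/(2r)$, and lists $L_i(p)$ for $p\in Q$ and $i<r$, such that all members of $F$ respect these lists and
\[
\prod_{i<r}|L_i(p)|\le\log^5n\qquad\text{for every $p\in Q$}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Call a box $L_1\times\dots\times L_r\subseteq[s]^r$ \emph{large} if the product of its $r-1$ smallest side lengths exceeds $\log^5n$. Form $\mathcal A\subseteq[s]^r$ by taking each tuple independently with probability $\log^{-3}n$. There are at most $s^{rD}\le n^D$ large boxes with longest side $D$, and each is missed with probability at most $e^{-D\log^2n}$. By the union bound and Markov's inequality, we can fix $\mathcal A$ so that it meets every large box and $|\mathcal A|\le2n/\log^3n$.

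Choose a free labeling for each coloring. For every $\ba\in\mathcal A$, record a separator $\psi_{\ba}\in\Psi(P)$ of $(A_{1,a_1},\dots,A_{r,a_r})$. Some family $F$ with a common record has $u(F)=O(n/\log n)$.

For each point $p$, start with $L_i(p)=[s]$ for all $i\in[r]$. While the box $\prod_iL_i(p)$ contains some $\ba\in\mathcal A$, delete $a_i$ from $L_i(p)$, where $i=\psi_{\ba}(p)$. All members of $F$ respect the resulting lists, and the final box is not large. By \eqref{eq:deficit}, at most $n/2$ points have an empty list. For at least $n/(2r)$ of the other points, the same color has a longest list. Rename this color $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $K$ be a large constant depending on $k$. By monotonicity, it suffices to reach a contradiction when $s$ is large, $n=|P|=\lceil Ks^r\ell\rceil$ with $\ell=\log s$, and all colorings are bad. We let $s\to\infty$ with $K$ fixed. In particular $\log n\le(r+1)\ell$. The implied constants below do not depend on $K$.

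Apply Lemma~\ref{lem:lists}, and write $E(p)=\prod_{i<r}|L_i(p)|$ for $p\in Q$. Among all pairs consisting of a subfamily and a system of sublists that it respects, choose one that minimizes
\[
\Phi=u(F)+\ell^{-1/2}\sum_{p\in Q}\log(1+E(p)).
\]
From now on, $F$ and $L_i(p)$ refer to this pair. Comparison with the original pair gives $u(F)\le n\ell^{-1/3}$. By \eqref{eq:deficit}, at least $n/(4r)$ points of $Q$ have $E(p)\ge1$. Since $\sum_{j\ge0}(j+1)^{-2}<2$, there is $j=O(\log\ell)$ such that, with $E=2^j$, the set
\[
R=\{p\in Q:E\le E(p)<2E\}
\]
has at least $n/(8r(j+1)^2)$ points. In particular $|R|=\Omega(n/\log^2\ell)$ and $u(F)=o(|R|)$. Put $m=\lfloor E|R|/(4rs^r)\rfloor$. As $2^j/(j+1)^2$ is bounded away from zero,
\begin{equation}\label{eq:m}
m=\Omega(K\ell),\qquad m/E=\Omega(\ell/\log^2\ell),\qquad m\le\ell^7.
\end{equation}
For $\bb\in[s]^{r-1}$, let $R_{\bb}$ be the set of $p\in R$ with $b_i\in L_i(p)$ for all $i<r$. Each $p\in R$ lies in exactly $E(p)$ of these sets.

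Call a set $\sigma$ with $1\le|\sigma|\le k$ \emph{common} if at least $|F|/(2n^k)$ members of $F$ have a class of color $r$ containing it. For each common $\sigma$ and each $\bb$, fix a maximal sequence of $m$-subsets of $R_{\bb}$ controlled by $\sigma$, in which every set has at most $\delta m/2$ points in the union of the earlier ones. Let $X(\sigma,\bb)$ be the union of the sequence. By maximality,
\begin{equation}\label{eq:capture}
|Y\cap X(\sigma,\bb)|>\delta m/2\quad\text{for every $m$-set $Y\subseteq R_{\bb}$ controlled by $\sigma$.}
\end{equation}

\begin{claim}\label{claim:small}
$|X(\sigma,\bb)|\le\ell m$.
\end{claim}

\begin{poc}
Otherwise the sequence has at least $h=\lceil\ell\rceil$ terms. Keep the members of $F$ in which $\sigma\subseteq A_{r,a}$ for some $a$. For each of the first $h$ terms, record one of its at most $m^k$ cuts that fits the free tuple $(A_{1,b_1},\dots,A_{r-1,b_{r-1}},A_{r,a})$. Pass to a subfamily with a common record. Altogether the deficit grows by at most
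\[
\log(2n^k)+hk\log m=O(h\log\ell).
\]
For every recorded cut $(i,Z)$, delete $b_i$ from $L_i(p)$ for all $p\in Z$. The subfamily respects the new lists. Each set $Z$ has at least $\delta m/2$ points outside the earlier terms, so at least $h\delta m/2$ distinct points lose a label. At each of them, $\log(1+E(p))$ drops by at least $1/(2E)$. By \eqref{eq:m}, the second term of $\Phi$ drops by $\Omega(h\ell^{1/2}/\log^2\ell)$. This contradicts the minimality of $\Phi$.
\end{poc}

In at least half of the members of $F$, every nonempty set of at most $k$ points inside a class of color $r$ is common. By Chernoff's inequality, at most $r^ne^{-|R|/(8r)}\le|F|/4$ colorings give color $r$ to fewer than $|R|/(2r)$ points of $R$. Discarding both kinds of exceptions leaves a family $F'$ with $u(F')=o(|R|)$.

Put $N=\lceil|R|/(4rm)\rceil\le|R|/m$. For each member of $F'$, choose disjoint $m$-sets $Y_1,\dots,Y_N$ with $Y_l\subseteq A_{r,a_l}\cap R_{\bb_l}$ for some $a_l$ and $\bb_l$. This can be done greedily. At each step at least $|R|/(4r)$ points of color $r$ remain in $R$. Each lies in at least $E$ of the $s^r$ sets $A_{r,a}\cap R_{\bb}$, so one of these sets contains $m$ remaining points.

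By Lemma~\ref{lem:cuts}, each $Y_l$ is controlled by a set $\sigma_l\subseteq Y_l$, and this set is common. Record all the triples $(\sigma_l,a_l,\bb_l)$ and pass to a subfamily with a common record. By \eqref{eq:m}, the deficit grows by at most
\[
N(k+1)\log n=O(|R|/K).
\]
The sets $X_a=\bigcup_{l:\,a_l=a}X(\sigma_l,\bb_l)$ are now the same for all members. Claim~\ref{claim:small} gives
\[
\sum_{a,\bb}|X_a\cap R_{\bb}|\le2E\cdot N\ell m\le s^r\ell^8.
\]
For every pair $(\bb,a)$, record a separator $\psi_{\bb,a}$ of $(A_{1,b_1},\dots,A_{r-1,b_{r-1}},A_{r,a})$ on $X_a\cap R_{\bb}$. The function $\log^2(x+3)$ is concave for $x\ge0$. So by Lemma~\ref{lem:sep}, passing to a common record costs $O(s^r\log^2\ell)=o(|R|)$. We obtain a family $F''$ with
\begin{equation}\label{eq:final}
u(F'')\le\bigl(O(1/K)+o(1)\bigr)|R|.
\end{equation}

Fix one member of $F''$ with its sets $Y_l$, and put $G=\bigcup_l(Y_l\cap X(\sigma_l,\bb_l))$. By \eqref{eq:capture}, $|G|\ge\delta|R|/(8r)$. Let $p\in G$. The fixed member gives $p$ color $r$ and a label $a$ with $p\in X_a$. Suppose that, for every $i<r$, some member of $F''$ gives $p$ color $i$, say with label $b_i$. Then $p\in X_a\cap R_{\bb}$. Since $\psi_{\bb,a}$ is a separator for all members of $F''$, its value at $p$ can be none of $1,\dots,r$, which is impossible.

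Thus every point of $G$ has a color that no member of $F''$ gives it. By \eqref{eq:deficit}, $u(F'')\ge\delta|R|/(8r^2)$. This contradicts \eqref{eq:final} when $K$ is large.
\end{proof}

\section{The lower bound in dimension $r+1$}

We start with a set system in which unions of $s$ members shatter $\Omega(s\log s)$ points. We draw its incidence graph in the plane and use $r-1$ further coordinates to make the crossings harmless. This step needs $r\ge3$. We then take $s^{r-1}$ small copies of the resulting map.

The first lemma is a version of the lower bound of Eisenstat and Angluin \cite{EA} for $s$-fold unions.

\begin{lemma}\label{lem:linear}
There is an absolute constant $c>0$ such that, for every $s\ge1$, there are a set $Q$ with $|Q|\ge cs\log(s+1)$ and a family $\mathcal B$ of nonempty subsets of $Q$ with the following properties. Two members of $\mathcal B$ share at most one point, and every subset of $Q$ is a union of at most $s$ members of $\mathcal B$.
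\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Choose a prime $m$ with $4s\le m\le8s$, and put $h=\lceil\log_2m\rceil+1\le m$. In $[h]\times\F_m$, consider the $m^2$ lines $\{(x,ax+b):x\in[h]\}$. Two of them share at most one point. Choose $s$ lines independently and uniformly. If a fixed line is covered by their union but is not chosen, then its $h$ points lie on $h$ different chosen lines. This has probability at most $(s/m)^h\le1/(4m^2)$.

So with probability at least $3/4$ the union determines the set of chosen lines. Hence there are at least $\frac34m^{2s}/s^s\ge m^s\ge2^{hm/16}$ different unions. By Lemma~\ref{lem:sauer}, they shatter a set $Q$ of size $\Omega(hm)$. Let $\mathcal B$ consist of the nonempty traces of the lines on $Q$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $r\ge3$, and let $\omega,\omega'\in\R^{r-1}$ be linearly independent vectors with positive entries. There are a continuous map $(z,y):\Delta^Q\to\R^2\times\R^{r-1}$ and $\eta>0$ with the following property. Let $\beta\in\mathcal B$, $x_r\in\Delta^\beta$ and $x_1,\dots,x_{r-1}\in\Delta^{Q\setminus\beta}$. If $\|z(x_i)-z(x_r)\|\le\eta$ for all $i$, then
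\begin{equation}\label{eq:gadget}
\max_{\nu\in\{\omega,\omega'\}}\ \sum_{i<r}\nu_i\bigl(y_i(x_i)-y_i(x_r)\bigr)>0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $\Gamma$ be the incidence graph between $Q$ and $\mathcal B$. Take a drawing $z^0:\Gamma\to\R^2$ that is injective apart from finitely many double points. Choose $v\in\R^{r-1}$ with $\omega\cdot v>0>\omega'\cdot v$. Choose a continuous map $y^0:\Gamma\to\R^{r-1}$ that takes the values $0$ and $v$ at the two preimages of each double point.

Let $K=\bigcup_{\beta\in\mathcal B}\Delta^\beta$, and define $\pi:K\to\Gamma$ as follows. If $x\in\Delta^\beta$ has a barycentric coordinate $x(p)>1/2$, send it to the point of the edge $\beta p$ at the fraction $2x(p)-1$ of the way from $\beta$ to $p$. Otherwise send it to the vertex $\beta$. Two faces $\Delta^\beta$ meet in at most a vertex, so $\pi$ is well defined and continuous. Moreover, $\pi(\Delta^\beta)$ is disjoint from $\pi(K\cap\Delta^{Q\setminus\beta})$.

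Extend $z^0\circ\pi$ and $y^0\circ\pi$ to continuous maps $z$ and $\tilde y$ on $\Delta^Q$, and put
\[
y(x)=\tilde y(x)+M\operatorname{dist}(x,K)\,(1,\dots,1).
\]
Fix $\beta$, and consider the compact set of tuples as in the statement with $z(x_1)=\dots=z(x_r)$. The left side of \eqref{eq:gadget} is continuous in the tuple and nondecreasing in $M$. If some $x_i\notin K$, it tends to infinity with $M$. If all $x_i\in K$, then $\pi(x_r)$ is one preimage of a double point, and $\pi(x_1),\dots,\pi(x_{r-1})$ all equal the other. In this case the sum is $\pm\nu\cdot v$, with the same sign for both $\nu$, so \eqref{eq:gadget} holds for every $M$.

By compactness, one value of $M$ works for all these tuples and all $\beta$. A second use of compactness gives $\eta$.
\end{proof}

The copies will be placed at the points given by the next lemma. Its proof adapts the facet lifting of Ge, Shu and Xu \cite[Section 4]{GSX}.

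\begin{lemma}\label{lem:base}
For $r\ge2$, there are points $v_{\bb}\in\R^r$, $\bb\in[s]^{r-1}$, and for each $\bb$ linearly independent linear forms $\alpha_{\bb,1},\dots,\alpha_{\bb,r-1}$, such that for all $\bb'\ne\bb$,
\[
\alpha_{\bb,i}(v_{\bb'}-v_{\bb})>0\quad\text{if $b'_i=b_i$},\qquad\sum_{i<r}\alpha_{\bb,i}(v_{\bb'}-v_{\bb})<0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
For $r=2$, take $s$ points on a circle and their outer normals. To pass from $r$ to $r+1$, place affine copies of the configuration in the relative interiors of $s$ facets of a polytope in $\R^{r+1}$. The new index specifies the facet.

Fix one of the points. Extend its forms $\alpha_1,\dots,\alpha_{r-1}$ arbitrarily from the direction space of its facet to $\R^{r+1}$, and let $\gamma$ be the inner normal form of that facet. Put
\[
\alpha'_i=\alpha_i+M\gamma\quad(i<r),\qquad\alpha'_r=-\frac12\sum_{i<r}\alpha_i-rM\gamma.
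\]
These forms are independent, since their span contains $\gamma,\alpha_1,\dots,\alpha_{r-1}$. Their sum is $\frac12\sum_{i<r}\alpha_i-M\gamma$. For another point of the same copy, $\gamma$ vanishes on the difference, and the required inequalities follow from the old ones. For a point of a different copy, $\gamma$ is positive on the difference, and they hold when $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:fixed} with $s=1$, the family $\T_\varphi$ is a Tverberg system whose order depends only on $d$ and $r$. So the upper bound follows from Theorem~\ref{thm:general}. For $d\ge r+2$ the lower bound is in Lemma~\ref{lem:affine}. It remains to treat $d=r+1$ with $r\ge3$.

Regard the points $v_{\bb}$ as points of $\R^{r+1}$. For each $\bb$, choose affine coordinates $(Z,Y)\in\R^2\times\R^{r-1}$ with origin $v_{\bb}$ such that $Y_i$ extends $\alpha_{\bb,i}$. Let $\omega=(1,\dots,1)$ and $\omega'=(1+\theta,1,\dots,1)$. For small $\theta>0$, the coordinates at $\bb$ satisfy $\nu\cdot Y(v_{\bb'})<0$ for both $\nu\in\{\omega,\omega'\}$ and all $\bb'\ne\bb$. Take $(z,y)$ and $\eta$ from Lemma~\ref{lem:gadget}.

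Let $P=Q\times[s]^{r-1}$, so that $|P|\ge cs^r\log(s+1)$. On the copy of $\Delta^Q$ with index $\bb$, define
\[
\varphi(x)=(\varepsilon z(x),\varepsilon^2y(x))
\]
in the coordinates at $\bb$. The simplex $\Delta^P$ is the join of these copies. Extend $\varphi$ to it by $\varphi(\sum_{\bb}t_{\bb}x_{\bb})=\sum_{\bb}t_{\bb}\varphi(x_{\bb})$. We show that every coloring is bad when $\varepsilon>0$ is small.

Give a point $(p,\bb)$ of color $i<r$ the label $b_i$. In each copy, write the set of points of color $r$ as a union of at most $s$ sets $\beta_{\bb,a}\in\mathcal B$. Give each of these points the label $a$ of one such set containing it.

Suppose that a point $\xi$ lies in $\varphi(A_{r,a})$ and in $\varphi(A_{i,b_i})$ for every $i<r$. In the coordinates at $\bb=(b_1,\dots,b_{r-1})$, we have
\[
\xi=(1-t_i)\bigl(\varepsilon z(x_i),\varepsilon^2y(x_i)\bigr)+t_iu_i\qquad(i\in[r]),
\]
with $t_i\in[0,1]$. Here $x_i$ comes from the part of the $i$th class in the copy $\bb$, and is an arbitrary point of $\Delta^Q$ if $t_i=1$. If $t_i>0$, then $u_i$ is a convex combination of image points from other copies $\bb'$, which have $b'_i=b_i$ when $i<r$. For small $\varepsilon$, the points $u_i$ are bounded and satisfy $Y_i(u_i)\ge\kappa$ for $i<r$ and $\nu\cdot Y(u_r)\le-\kappa$. The constant $\kappa>0$ and the implied constants below do not depend on $\varepsilon$ or on the coloring.

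Compute $\nu\cdot Y(\xi)$ in two ways: first from the $i$th representation for the coordinate $Y_i$, and then from the $r$th representation for all coordinates. For small $\varepsilon$ and both choices of $\nu$, this gives
\begin{equation}\label{eq:compare}
\varepsilon^2\sum_{i<r}\nu_i\bigl(y_i(x_i)-y_i(x_r)\bigr)\le-\frac\kappa2\sum_{i=1}^rt_i.
\end{equation}
Hence $t_i=O(\varepsilon^2)$, and in particular $t_i<1$, for every $i$. So $x_r\in\Delta^\beta$ for $\beta=\beta_{\bb,a}$. All points of $\beta$ have color $r$ in this copy, so $x_i\in\Delta^{Q\setminus\beta}$ for $i<r$. Also $Z(\xi)=\varepsilon z(x_i)+O(\varepsilon^2)$ for every $i$, which gives $\|z(x_i)-z(x_r)\|=O(\varepsilon)\le\eta$. Now \eqref{eq:gadget} contradicts \eqref{eq:compare}. Thus the labeling is free, and $t_r(r+1,s)>|P|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:radon}}

In this section $r=2$. We call color $1$ blue and color $2$ red. The idea is to compare the red classes of one coloring with the blue classes of another. We combine this with the sampling proof of the crossing lemma \cite{ACNS} and the Kleitman--Winston algorithm \cite{KW}.

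\begin{lemma}\label{lem:container}
Let $G_0$ be a graph on $n$ vertices, with a relation $e\to e'$ on ordered pairs of vertex-disjoint edges. Assume that every subgraph with $v$ vertices and no related pair has at most $4v$ edges. Assume also that every red--blue coloring has a labeling with $s$ labels such that
\begin{enumerate}
\item[(i)] every pair of points in a blue class is an edge of $G_0$;
\item[(ii)] there is no relation $e\to e'$ with $e$ inside a blue class and $e'$ inside a red class.
\end{enumerate}
Then $n=O(s^2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
Suppose that $G\subseteq G_0$ has $xn$ edges, with $x\ge8$, and $M$ related pairs. Keep each vertex with probability $\pi=8/x$, and delete one edge from each surviving related pair. Taking expectations gives $\pi^2xn-\pi^4M\le4\pi n$, so $M\ge nx^3/128$. Thus some edge $e$ has $e\to e'$ for at least $x^2/128$ edges $e'$ of $G$.

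Let $L$ be a large absolute integer. For each coloring and its labeling, start with $G=G_0$, and repeat the following step while $G$ has more than $Ln$ edges. Choose an edge $e$ with the most relations $e\to e'$ in $G$, breaking ties by a fixed rule. Ask whether $e$ lies in a blue class. If it does not, delete $e$. If it does, delete all $e'$ with $e\to e'$; by (ii), none of them lies in a red class.

For $x=L,2L,4L,\dots$, consider the steps that begin with more than $xn$ and at most $2xn$ edges. There are at most $2xn$ of them, and at most $256n/x$ have a positive answer. The positions of the positive answers within these groups determine the whole run. So the number of possible runs is at most
\[
\prod_{x=L,2L,4L,\dots}(ex^2/128)^{256n/x}\le2^{n/2}
\]
when $L$ is large. Hence at least $2^{n/2}$ colorings have the same run. A Hamming ball of radius $n/10$ has at most $(10e)^{n/10}<2^{n/2}$ elements. Therefore two of these colorings, $\chi$ and $\chi'$, have at least $n/20$ points that are red in $\chi$ and blue in $\chi'$.

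Split these points into $s^2$ groups according to their two labels. By (i), each pair in a group is an edge of $G_0$. It lies in a blue class for $\chi'$ and in a red class for $\chi$, so the common run never deletes it. If $n\ge20s^2$, convexity gives
\[
\frac n{40}\Bigl(\frac n{20s^2}-1\Bigr)\le Ln.
\]
Thus $n=O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
The lower bound is in Lemma~\ref{lem:affine}. Suppose that all colorings of an $n$-point set $P$ are bad for $\varphi$.

If $d=2$, let $G_0$ be the complete graph on $P$. For disjoint edges, put $e\to e'$ when $\varphi(e)\cap\varphi(e')\ne\emptyset$. The sparsity hypothesis of Lemma~\ref{lem:container} holds by Lemma~\ref{lem:graphs}, and free labelings satisfy (i) and (ii). So $n=O(s^2)$.

Now let $d=3$. We may assume that $n\ge s^2$ is large. Lemma~\ref{lem:lists} gives a family of deficit $o(n)$ and a set $Q$ of at least $n/4$ points whose blue lists have size at most $D=\lfloor\log^5n\rfloor$. Restrict the labelings to $Q$, keeping one for each restricted coloring. This does not increase the deficit. Replace each blue label by its position in the list of its point, and each red label by $1$. Lemma~\ref{lem:cube} gives a cube on a set $S$ with $|S|=\Omega(n/(\log\log n)^2)$. Thus there is a fixed map $b:S\to[s]$ such that every coloring of $S$ has a free labeling in which each blue point $p$ has label $b(p)$.

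Choose a point $o_j$ in each nonempty fiber $b^{-1}(j)$, and always color these points blue. On the other points of $S$, let $G_0$ join the pairs that lie in a common fiber. For disjoint edges in the fiber $j$, put $e\to e'$ when $\varphi(e\cup\{o_j\})\cap\varphi(e')\ne\emptyset$. Conditions (i) and (ii) hold by freeness.

Consider a subgraph of one fiber with no related pair. Its vertex-disjoint edges have disjoint images. If it has two vertex-disjoint cycles, the image of the cone from $o_j$ over the first misses the image of the second. Their linking number is therefore zero. Applying Lemma~\ref{lem:graphs} in each fiber gives the sparsity hypothesis of Lemma~\ref{lem:container}. Hence $|S|\le s+O(s^2)$. It follows that $n=O(s^2(\log\log n)^2)$, and so $n=O(s^2(\log\log s)^2)$.
\end{proof}

\end{document}
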